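\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZU}{\mathcal{Z}_U}
\newcommand{\Om}{\Omega_n^{(d)}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\FILL}{FILL}
\DeclareMathOperator{\supp}{supp}

\title{Non-Degenerate Vertices and Nonnegative Fillings\\ in Higher-Dimensional Birkhoff Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional Birkhoff polytope consists of the nonnegative arrays of order $n$ with $d+1$ indices in which every line sums to $1$. A vertex of this polytope has at least $n^d$ and at most $n^{d+1}-(n-1)^{d+1}$ nonzero entries. The upper bound goes back to Jurkat and Ryser (1968). For $d=1$ it is far from the truth, by Birkhoff's theorem.

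We show that for every $d\ge2$ and all large $n$ the upper bound is attained exactly. Moreover, every integer between $(1+O(1/\log n))\,n^d$ and the upper bound is the support size of a vertex. The construction also shows that the largest denominator of a vertex is $2^{\Theta(n^d)}$.

We treat vertices as nonnegative acyclic fillings of a $(d-1)$-cycle, and build on the link-and-cone recursion that Mathew, Newman, Rabinovich and Rajendraprasad used to construct large acyclic fillings.
\end{abstract}

\section{Introduction}

The vertices of a transportation polytope can be described in homological terms~\cite{Bolker}: they are the acyclic chains with a prescribed boundary and nonnegative coefficients. This paper is about how large such chains can be.

We begin with matrices. A nonnegative $n\times n$ matrix with given row and column sums is a weighting of the edges of $K_{n,n}$. It is a vertex of the corresponding polytope exactly when its support is a forest, so a vertex has at most $2n-1$ nonzero entries. For generic sums every vertex has this many. When all the sums equal $1$ the picture is very different: by Birkhoff's theorem the vertices are the permutation matrices, with only $n$ nonzero entries.

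Now take nonnegative $n\times n\times n$ arrays in which every row, column and shaft sums to $1$. Latin squares are vertices, with $n^2$ nonzero entries, but they are no longer the only ones. Jurkat and Ryser~\cite{JR} showed that a vertex has at most $3n^2-3n+1$ nonzero entries. In general, let $\Om$ be the polytope of nonnegative arrays of order $n$ with $d+1$ indices and all line sums equal to $1$. The same rank argument bounds the support of a vertex by
\[
r(n,d)=n^{d+1}-(n-1)^{d+1},
\]
see~\cite{LL,Tar1}. A vertex that attains this bound is \emph{non-degenerate}. Its number of zero entries equals the dimension of the polytope, so it is a simple vertex.

How large can the support of a vertex really be? Most known constructions use two entries $\frac12$ on each line~\cite{FS,LL,LLT}. In this way Linial and Luria~\cite{LL} obtained $n^{(3/2-o(1))n^2}$ vertices of $\Omega_n^{(2)}$, and recently Linial, Luria and Trakhtman~\cite{LLT} obtained $n^{(2-o(1))n^2}$. All of these have support $2n^2$. Taranenko~\cite{Tar1,Tar2} gave further constructions, including products, and enumerated the vertices for small parameters. Linial and Luria raise the problem of the support size of vertices at the end of their paper, and report experiments in which it grows slowly relative to $n^2$. As far as we know, it was open for every $d\ge2$ whether the bound $r(n,d)$ is attained for infinitely many $n$.

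We settle the extremal problem for all large $n$. For every $d\ge 2$, the largest support of a vertex of $\Om$ is exactly $r(n,d)$. Apart from a window of length $O(n^d/\log n)$ above the trivial minimum $n^d$, every smaller size occurs too. As a by-product, the largest denominator of a vertex, and the largest line sum of an irreducible semi-magic array, are both $2^{\Theta(n^d)}$. We make no claim about the support of a typical vertex.

Our starting point is the work of Mathew, Newman, Rabinovich and Rajendraprasad~\cite{MNRR} on acyclic fillings of small deficit in the complete complex. They fill a cycle by filling one of its links, coning, and recursing on what remains. Acyclicity is kept because the pieces are glued in a triangular fashion, and the deficits of the pieces add up. We use a multipartite form of their recursion (Lemma~\ref{lem:fill}) and the same kind of gluing (Lemma~\ref{lem:glue}). The recursion alone cannot suffice here. It does not control signs, and it fills integral cycles by integral chains, whereas a nonnegative integral filling has only $n^d$ nonzero entries.

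We therefore set aside a sparse random set of lines, the \emph{ground}. Averaging the recursion over random apexes gives nonnegative fillings there. All other lines are covered by a triangular structure of deficit $0$. This structure generates powers of $2$ and uses them to make the line sums left for the ground generic. Every acyclic filling in the ground then has deficit $0$ as well.

Several other ingredients are borrowed. Averaging over cones is due to Gromov~\cite{Gromov}, see also~\cite{LMM}. Random reserves and the correction of almost uniform weights are standard in design theory~\cite{Keevash,GKLO}. The sampling in Lemma~\ref{lem:ground} and the counting in Lemma~\ref{lem:generic} follow ideas of Karger~\cite{Karger}. Binary arithmetic was encoded in line-sum arrays, with freely chosen sums, by De Loera and Onn~\cite{DO}.

\subsection{Terminology and Preliminaries}

\subsubsection{Standard Notions}

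Throughout, $d\ge2$ is fixed and $n$ is large. Implicit constants depend only on $d$.

\medskip\noindent{\bf Cells, lines and planes.}
There are $d+1$ \emph{colours} $0,\dots,d$, and the \emph{nodes} of each colour form a copy of $\Z_n$. (The word vertex is kept for the polytope.) The faces of the complex $K$ are the sets of nodes with distinct colours. Faces with $d+1$, $d$ and $d-1$ nodes are called \emph{cells}, \emph{lines} and \emph{planes}. Thus a cell is an element $c=(c_0,\dots,c_d)$ of $\Z_n^{d+1}$. It \emph{lies on} the lines and planes that it contains. The \emph{direction} of a line is its missing colour. Two cells share at most one line.

\medskip\noindent{\bf Chains, cycles and fillings.}
Chains are real, and the empty face is allowed, so the boundary of a node is $\emptyset$. Faces are oriented by increasing colours, with an extra sign $(-1)^i$ for lines of direction $i$. Then $\partial c$ is the sum of the $d+1$ lines of the cell $c$. An array is a $d$-chain $x$, and $\partial x$ is its vector of line sums. Colour-preserving maps of nodes commute with $\partial$. A \emph{cycle} is a chain $Z$ with $\partial Z=0$, and a \emph{filling} of $Z$ is a chain $F$ with $\partial F=Z$. So $\Om$ is the set of nonnegative fillings of the cycle $\one$, the sum of all lines.

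\medskip\noindent{\bf Hypertrees and deficit.}
A set of cells is \emph{acyclic} if their boundaries are linearly independent. A maximal acyclic set is a \emph{hypertree}. The arrays with zero line sums form a space of dimension $(n-1)^{d+1}$, so every hypertree has $r(n,d)$ cells. An array $x\in\Om$ is a vertex if and only if its support is acyclic. Following~\cite{MNRR}, its \emph{deficit} is $r(n,d)-|\supp x|$.

\medskip\noindent{\bf Star, link and cone.}
$\Cone(v,C)$ is the join of a node $v$ with a chain $C$ that avoids the colour of $v$. It satisfies
\begin{equation}\label{eq:cone}
\partial\Cone(v,C)=C-\Cone(v,\partial C).
\end{equation}
$\St(v,C)$ is the part of $C$ on faces that contain $v$, and $\Lk(v,C)$ is defined by $\Cone(v,\Lk(v,C))=\St(v,C)$. A link of a cycle is a cycle.

\medskip\noindent{\bf Probabilistic tools.}
We use three standard facts~\cite{AS,McD}. By Chernoff's bound, a binomial variable of mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. By McDiarmid's inequality, a function of $N$ independent variables, each of which can change it by at most $a$, deviates from its mean by at least $t$ with probability at most $2e^{-2t^2/(Na^2)}$. By the Local Lemma, finitely many events can be avoided simultaneously if each is mutually independent of all the events outside a set of total probability at most $1/4$, the event itself being counted in this set.

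\subsubsection{Points and Corners}

Let $e_0,\dots,e_d$ be the unit vectors of $\Z_n^{d+1}$, and let
\[
\Lambda=\{u\in\Z_n^{d+1}:u_0+\dots+u_d=0\}
\]
be the cyclic Latin hypercube. Its cells are called \emph{points}. Every line carries exactly one point, and $(u,i)$ denotes the line of direction $i$ through the point $u$. The $i$-th \emph{corner} of a cell $c$ is the point $c^i$ on its line of direction $i$. For $u\in\Lambda$ and $k\in\Z_n$,
\begin{equation}\label{eq:corner}
(u+ke_i)^j=u+k(e_i-e_j).
\end{equation}
In particular, a cell outside $\Lambda$ has $d+1$ distinct corners. A \emph{root} is a vector $e_i-e_j$ with $i\ne j$. A \emph{row} is a set $\{u+k\alpha:k\in\Z_n\}$, where $u$ is a point and $\alpha$ a root. Equivalently, it is the set of points on a plane.

\section{Large Nonnegative Acyclic Fillings}

Does the cycle $\one$ have a nonnegative acyclic filling of deficit $0$? For $d=1$ integrality forbids it, and for $n=2$ the polytope is a segment with integral ends. For $d\ge2$ and large $n$ there is no obstacle.

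\begin{theorem}\label{thm:main}
For every $d\ge2$ there are $n_d$ and $c_d>0$ such that for all $n\ge n_d$ the polytope $\Om$ has a vertex with exactly $n^{d+1}-(n-1)^{d+1}$ nonzero entries. It can be chosen to have an entry $2^{-m}$, where $m\ge c_dn^d$ is an integer.
\end{theorem}

\begin{theorem}\label{thm:spectrum}
For every $d\ge2$ there are $n_d$ and $C_d$ such that for all $n\ge n_d$, every integer $s$ with
\[
n^d+C_d\,\frac{n^d}{\log n}\;\le\; s\;\le\; n^{d+1}-(n-1)^{d+1}
\]
is the support size of a vertex of $\Om$.
\end{theorem}

This section constructs the ground and studies fillings in it. The remaining lines are treated in Section~\ref{sec:proof}.

\subsection{The Recursion}

The following variant of the procedure of~\cite{MNRR} removes a whole colour at a time. It works with abstract coloured nodes, and may create \emph{fresh} ones.

\medskip
\noindent$\FILL(Z,I)$\quad; $Z$ is a cycle whose faces have $k$ nodes, all with colours in $I$, and $|I|>k$.

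\smallskip
\noindent\hspace*{1cm}pick a colour $i\in I$;\\
\hspace*{1cm}for every node $v$ of colour $i$ in $Z$:\quad $F_v\leftarrow\FILL(\Lk(v,Z),\,I\setminus\{i\})$;\\
\hspace*{1cm}$Z'\leftarrow Z+\sum_v\bigl(F_v-\St(v,Z)\bigr)$;\\
\hspace*{1cm}create a fresh node $a$ of colour $i$;\\
\hspace*{1cm}return $\Cone(a,Z')-\sum_v\Cone(v,F_v)$.

\begin{lemma}\label{lem:fill}
$\FILL(Z,I)$ returns a filling $F$ of $Z$ with colours in $I$. If a subset of a face of $F$ contains no fresh node, then it is contained in a face of $Z$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ there are no recursive calls. For $k>0$ the calls are legal, since $|I|-1>k-1$. By~\eqref{eq:cone} and induction, $\partial\Cone(v,F_v)=F_v-\St(v,Z)$. Hence $Z'$ is a cycle. It avoids the colour $i$, so its cone is defined, and $\partial F=Z'-(Z'-Z)=Z$.

Let $\sigma$ be a subset of a face of $F$ with no fresh node. Then $\sigma$ is contained in a face of $Z$, or $\sigma\setminus\{v\}$ is contained in a face of some $F_v$. In the second case $\sigma\setminus\{v\}$ lies in a face of $\Lk(v,Z)$ by induction, so again $\sigma$ lies in a face of $Z$.
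\end{proof}

We apply the procedure to build templates that do not depend on $n$. Fix nodes $o_0,\dots,o_d$, one of each colour, and put $\sigma_I=\{o_i:i\in I\}$. For $|I|=0,1,\dots,d$ in turn, define
\[
C(\sigma_I)=\FILL\bigl(\sigma_I-C(\partial\sigma_I),\,\{0,\dots,d\}\bigr),
\]
where $C$ is extended linearly and different calls create different fresh nodes. By induction the argument is a cycle, and
\begin{equation}\label{eq:homotopy}
\partial C(\sigma_I)=\sigma_I-C(\partial\sigma_I).
\end{equation}
The nodes of $C(\sigma_I)$ created in this call are the \emph{own nodes} of $I$. Let $H_I$ be the complex generated by $\sigma_I$ and the supports of the chains $C(\sigma_J)$, $J\subseteq I$. By Lemma~\ref{lem:fill}, every face of $H_I$ is a subset of $\sigma_I$, or belongs to some $H_J$ with $J\subsetneq I$, or contains an own node of $I$.

Fix a constant $h\ge(d+1)2^d$ that bounds the number of lines in every $H_I$.

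\subsection{A Random Partition}

Let $0<\gamma\le1/10$ be a small constant, depending only on $d$, which is chosen in Appendix~\ref{app}. Put
\[
T=\lceil\log^3n\rceil,\qquad p=\frac{2}{3T+2}.
\]
Place every point independently in one of the classes $U,L_1,\dots,L_T$, with probability $p$ each, or $M_1,\dots,M_T$, with probability $p/2$ each. In addition, place every point of $\bigcup_tM_t$ in a class $X$ with probability $\gamma$, and in a class $W$ otherwise. Let $\pi(Y)$ be the probability that a point belongs to the class $Y$. Then $\pi(W)\ge1/4$ and $\gamma/4\le\pi(X)\le\gamma/3$.

\begin{claim}\label{cl:random}
The classes can be chosen so that for all $j\le h$, all distinct pairs $(u_1,\alpha_1),\dots,(u_j,\alpha_j)$ of a point and a root, and all classes $Y_1,\dots,Y_j$,
\[
\bigl|\{k\in\Z_n:\ u_s+k\alpha_s\in Y_s\text{ for all }s\}\bigr|=n\prod_s\pi(Y_s)\pm n^{2/3}.
\]
\end{claim}

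\begin{proof}
Two of the points $u_s+k\alpha_s$ coincide for at most two values of $k$, so the count has mean $n\prod_s\pi(Y_s)+O(1)$. It depends on the classes of at most $hn$ points, and each of them affects at most $h$ values of $k$. By McDiarmid's inequality the estimate fails with probability $e^{-\Omega(n^{1/3})}$. There are only $n^{O(1)}$ estimates.
\end{proof}

Fix such classes. The points of $U$ and the lines through them are \emph{ground} points and lines. All other points and lines are \emph{outer}. A \emph{ground cell} is a cell all of whose lines are ground lines, and a \emph{ground filling} is a filling supported on ground cells. Let $\ZU$ be the space of cycles supported on ground lines. Claim~\ref{cl:random} has two special cases that we use repeatedly.

\begin{itemize}
\item[(A)] Given $j\le h$ distinct planes that miss the colour $i$, there are $p^jn\pm n^{2/3}$ nodes of colour $i$ that extend all of them to ground lines.
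\item[(B)] Given a line of direction $i$ and classes $Y_j$, $j\ne i$, there are $n\prod_{j\ne i}\pi(Y_j)\pm n^{2/3}$ cells $c$ on this line with $c^j\in Y_j$ for all $j\ne i$.
\end{itemize}

For (A), note that if a plane misses the colours $i,i'$, then the point on its extension by the node $k$ of colour $i$ has the form $u+k(e_i-e_{i'})$. For (B), use~\eqref{eq:corner}.

\subsection{Fillings in the Ground}

\begin{lemma}\label{lem:ground}
\begin{enumerate}
\item[(i)] Every $Z\in\ZU$ has a ground filling $F$ with $\|F\|_\infty=O(p^{-h}/n)\,\|Z\|_\infty$.
\item[(ii)] There is a set $B$ of ground cells whose boundaries span $\ZU$, with $O(pn\log n)$ cells on every plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a colour-preserving map $H_I\to K$ \emph{admissible} if it sends all lines to ground lines. Let $\tau$ be a ground line or a face of $K$ with fewer than $d$ nodes, and let $I$ be its set of colours. In order of increasing $|\tau|$ we define a random admissible map $\phi_\tau:H_I\to K$. It sends $\sigma_I$ to $\tau$ and extends $\phi_{\tau'}$ for all $\tau'\subsetneq\tau$. The own nodes of $I$ are then placed one at a time. Each is chosen uniformly among the nodes of its colour for which all the lines of $H_I$ that it completes go to ground lines. If it completes $j$ lines, then by (A) there are at least $p^jn/2$ choices. The description of the faces of $H_I$ above shows that $\phi_\tau$ is admissible.

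Put $\widehat C(\tau)=\phi_\tau(C(\sigma_I))$ and extend linearly. By~\eqref{eq:homotopy}, every $Z\in\ZU$ satisfies
\[
\partial\widehat C(Z)=Z-\widehat C(\partial Z)=Z.
\]
So $\widehat C(Z)$ is a ground filling of $Z$.

Let $|I|=d$, and suppose that $H_I$ has $d+v$ nodes and $e+1$ lines. For a ground line $\tau$ with colours $I$, the map $\phi_\tau$ results from $v$ successive choices. Each of the $e$ lines other than $\sigma_I$ is completed in exactly one of them. So for every map $\phi$,
\begin{equation}\label{eq:prob}
\Pr[\phi_\tau=\phi]\le2^vp^{-e}n^{-v}.
\end{equation}
Note that $\phi$ determines $\tau$.

(i) At most $n^{v-1}$ maps send a given cell of $H_I$ to a given cell $c$ of $K$. By~\eqref{eq:prob}, the expected absolute value of the coefficient of $c$ in $\widehat C(\tau)$, summed over all ground lines $\tau$, is $O(p^{-h}/n)$. Take $F$ to be the expectation of $\widehat C(Z)$.

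(ii) Let $S$ be the set of all images of cells under the maps $\phi_\tau$. Its boundaries always span $\ZU$. Put $\mu(c)=\Pr[c\in S]$.

We count the admissible maps that send a given plane of $H_I$ to a given plane of $K$. Of these, $O(n^v)$ are not injective. Placing the other $v+1$ nodes one at a time and using (A), we see that at most $2^{v+1}p^{e+1}n^{v+1}$ are injective. By~\eqref{eq:prob}, the cells on any plane have total $\mu$-weight $O(pn+p^{-h})=O(pn)$.

Let $|\mu|=\sum_c\mu(c)$, and let $B$ consist of $\lceil(d+2)|\mu|\log n\rceil$ independent samples from $\mu/|\mu|$. By Chernoff's bound, with high probability every plane receives $O(pn\log n)$ samples. For a subspace of $\ZU$ of codimension $k$, the set $S$ always has at least $k$ cells with boundary outside it. So a sample falls outside it with probability at least $k/|\mu|$. Hence each sample multiplies the expected codimension of the span by at most $1-1/|\mu|$. At the end the expected codimension is at most $n^{d+1}n^{-d-2}=o(1)$.
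\end{proof}

\begin{corollary}\label{cor:positive}
Let $Z\in\ZU$ take values in $[\frac13,1]$ on all ground lines, and values at least $1-n^{-1/2}$ on all but at most $n^{1/2}$ of them. Then $Z$ has a nonnegative ground filling.
\end{corollary}

\begin{proof}
For a ground cell $c$ put $x(c)=(p^dn)^{-1}\prod_{\ell\subset c}Z(\ell)$, the product being over the lines of $c$. Then $x(c)\ge3^{-d-1}/n$. By (B), a ground line $\ell$ carries $p^dn\pm n^{2/3}$ ground cells. At most $n^{1/2}$ of them lie on an exceptional line other than $\ell$. Thus the cycle $Z-\partial x\in\ZU$ has entries $O(p^{-d}n^{-1/3})$. By Lemma~\ref{lem:ground}(i) it has a ground filling with entries $O(p^{-h-d}n^{-4/3})=o(1/n)$. Add this filling to $x$.
\end{proof}

\subsection{Generic Cycles}

A \emph{wall} is a hyperplane of $\ZU$ spanned by boundaries of ground cells. A cycle of $\ZU$ is \emph{generic} if it lies on no wall. If $Z$ is generic, then the boundaries of the cells in any ground filling of $Z$ span $\ZU$, since otherwise their span could be extended to a wall.

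Fix $B$ as in Lemma~\ref{lem:ground}(ii). On each line, order the cells of $B$ arbitrarily, and call two consecutive cells $c,c'$ a \emph{pair}, with \emph{difference} $\partial c-\partial c'$. A cell is in at most $2(d+1)$ pairs, so the number of pairs is $N=O(pn^d\log n)$.

\begin{claim}\label{cl:pairs}
The differences of the pairs span a hyperplane of $\ZU$, and this hyperplane is not a wall.
\end{claim}

\begin{proof}
Call two cells adjacent if they share a line. The ground cells form a connected graph. Indeed, given two of them, for $i=0,\dots,d$ in turn we can use (A) to replace both $i$-th coordinates by one common node, so that both cells remain ground cells.

Suppose that $B$ splits into two nonempty parts with disjoint sets of lines $R_1,R_2$. The boundary of any ground cell $c$ is then the sum of a cycle on $R_1$ and a cycle on $R_2$. The only cycles supported on the lines of $c$ are the multiples of $\partial c$. So these lines lie all in $R_1$ or all in $R_2$, which contradicts connectivity.

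Thus $B$ is connected, and the differences together with one cell boundary span $\ZU$. The entries of a difference sum to $0$, so the span of the differences contains no cell boundary. It is therefore a hyperplane. As $\dim\ZU\ge2$, it is not a wall.
\end{proof}

Let $\rho=32(2d+3)\lceil\log_2n\rceil$, and form a list in which every pair appears $\rho$ times. Its length is $m_0=\rho N=O(n^d/\log n)$.

\begin{lemma}\label{lem:generic}
The list can be ordered, with differences $\beta_1,\dots,\beta_{m_0}$, so that for every $Z\in\ZU$ and $\varepsilon\ne0$ there is $\xi\in\{0,1\}^{m_0}$ for which $Z+\varepsilon\sum_t\xi_t2^t\beta_t$ is generic.
\end{lemma}

\begin{proof}
A wall is the kernel of a functional $\psi$ that is rational on the boundaries of ground cells. Let its \emph{size} $k$ be the number of pairs on whose difference $\psi$ is nonzero. By Claim~\ref{cl:pairs}, $k\ge1$, and the other $N-k$ differences span a subspace of codimension at most $k$ in the wall. The wall is spanned by this subspace and $k$ cell boundaries. So there are at most $N^kn^{(d+1)k}\le n^{(2d+2)k}$ walls of size $k$.

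Order the list at random. Fix a wall of size $k$ and put $q=\rho k/2$. There are $2q$ items of the list on which $\psi$ is nonzero. Expose the positions of $q$ of them one at a time. For an item in position $t$, record the $2$-adic valuation of $2^t\psi(\beta_t)$. Each item is uniform over at least $q$ positions, and these give different valuations. So as long as at most $q/16$ distinct values have been recorded, the next value is a repeat with probability at most $1/16$. Ending with at most $q/16$ distinct values takes at least $q/2$ such repeats, and so has probability at most $2^q16^{-q/2}=2^{-q}$.

Since $2^{-q/16}\le n^{-(2d+3)k}$, we have
\begin{equation}\label{eq:union}
\sum_{\text{walls}}2^{-q/16}\le\sum_{k\ge1}n^{-k}<1.
\end{equation}
Hence there is an order in which every wall sees more than $q/16$ distinct valuations. Fix it, and choose $\xi$ uniformly at random. Nonzero rationals with distinct $2$-adic valuations have distinct subset sums. So $Z+\varepsilon\sum_t\xi_t2^t\beta_t$ lies on a given wall with probability at most $2^{-q/16}$. Now apply~\eqref{eq:union} again.
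\end{proof}

From now on the order of the list is fixed as in the lemma.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:spectrum}}\label{sec:proof}

\subsection{Covering the Outer Lines}

The $d+1$ lines through an outer point will be completed by $d+1$ cells: the point itself, and one further cell on each of $d$ of the lines.

\begin{definition}[scheme]
A \emph{scheme} consists of:
\begin{itemize}
\item a linear order on the outer points;
\item for each outer point, a choice of one of its lines as its \emph{entry}, the other $d$ being its \emph{exits};
\item for each exit $\ell$ of a point $u$, an \emph{exit cell} $g(\ell)\notin\Lambda$ on $\ell$, all of whose other outer corners come after $u$;
\item a \emph{source}, which is a cell outside $\Lambda$ that has an outer corner and is not an exit cell.
\end{itemize}
\end{definition}

The exit cells are distinct, because $u$ is the first outer corner of $g(\ell)$ and two lines of $u$ share only the cell $u$.

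For $\varepsilon\in\R$ we define an array $x_\varepsilon$, supported on the source, the exit cells and the outer points. The source has weight $\varepsilon$. Then we treat the outer points in order. For a line $\ell$ of $u$, let $\lambda(\ell)$ be the total weight placed on $\ell$ before $u$ is treated. Let $w(u)$ be the value of $\lambda$ on the entry of $u$. Put
\begin{equation}\label{eq:weights}
x_\varepsilon(u)=1-w(u),\qquad x_\varepsilon(g(\ell))=w(u)-\lambda(\ell)\quad\text{for each exit $\ell$ of $u$}.
\end{equation}
No later cell lies on a line of $u$. So $x_\varepsilon$ is the unique array on these cells that has source weight $\varepsilon$ and sum $1$ on every outer line. In particular $\one-\partial x_\varepsilon\in\ZU$. Also, each $w(u)$ is a constant multiple of $\varepsilon$.

The next lemma plays the role that conical extension plays in~\cite{MNRR}.

\begin{lemma}\label{lem:glue}
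Suppose that $x_\varepsilon\ge0$, that $w(u^*)=1$ for some outer point $u^*$, and that $\one-\partial x_\varepsilon$ is generic and has a nonnegative ground filling. Let $S$ consist of the source, the exit cells and the outer points other than $u^*$. Then $\Om$ has a vertex that agrees with $x_\varepsilon$ on $S$, and whose deficit is the number of cells of $S$ with weight $0$.
\end{lemma}

\begin{proof}
The size of $S$ is the number of outer lines. We claim that the square incidence matrix between them is nonsingular. Let $y$ be supported on $S$, with sum $0$ on every outer line and source weight $\varepsilon'$. By uniqueness, $x_\varepsilon+y=x_{\varepsilon+\varepsilon'}$. This array vanishes at $u^*$, so $w(u^*)=1$ for the source weight $\varepsilon+\varepsilon'$ too. Hence $\varepsilon'=0$ and $y=0$.

Take a nonnegative ground filling $F$ of $\one-\partial x_\varepsilon$ with minimal support $S'$. By minimality $S'$ is acyclic, and by genericity its boundaries span $\ZU$. Ground cells lie on no outer line, so $S\cup S'$ is acyclic. Moreover, from the boundary of any cell we can subtract the boundary of a chain on $S$ and get a cycle in $\ZU$. So $S\cup S'$ is a hypertree. The array $x_\varepsilon+F$ belongs to $\Om$, is supported in this hypertree, and is positive on all of $S'$.
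\end{proof}

\subsection{Drains, Wires and Switches}

The scheme is assembled from three kinds of parts.

\medskip\noindent{\bf Drains.}
A \emph{drain} of an outer line is a cell on it whose other $d$ lines are ground lines. By (B), every outer line has at least $p^dn/2$ drains.

\medskip\noindent{\bf Wires.}
Let $i\ne j$. A \emph{wire} from $(u,i)$ to $(u',j)$ consists of points $u=v_0,v_1,\dots,v_{2d}=u'$ and cells $g_1,\dots,g_{2d}\notin\Lambda$. The cell $g_t$ lies on $(v_{t-1},i_t)$ and on $(v_t,j)$, where $i_t\ne j$ and $i_1=i$. The \emph{private points} of the wire are $v_1,\dots,v_{2d-1}$ and the remaining $d-1$ corners of each $g_t$. They are required to be distinct.

In a scheme, $g_t$ will be the exit cell of $(v_{t-1},i_t)$, and the entry of a private point will be the line on which the wire first meets it. All cells of the wire then get the same weight.

\medskip\noindent{\bf Switches.}
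Let $c,c'$ be a pair, on a line of direction $i$. Choose nonzero $k_s\in\Z_n$ for $s\ne i$. For a set $J$ of colours other than $i$, put
\[
c(J)=c+\sum_{s\in J}k_se_s,\qquad c'(J)=c'+\sum_{s\in J}k_se_s.
\]
For $J\ne\emptyset$, the common line of $c(J)$ and $c'(J)$ is a \emph{feed line}. For $J\ne\emptyset$ and $j\notin J\cup\{i\}$, the common line of $c(J)$ and $c(J\cup\{j\})$ is a \emph{side line}, and so is that of $c'(J)$ and $c'(J\cup\{j\})$. The points on the feed and side lines are the \emph{private points} of the switch. They are required to be distinct.

\emph{State $0$} of the switch consists of the cells $c(J)$ with $|J|$ odd and $c'(J)$ with $|J|$ even and positive. \emph{State $1$} is obtained by exchanging $c$ and $c'$. In either state, every feed line and every side line carries exactly one cell. The only other lines that are met, once each, are the lines of $c$ (in state $0$) or of $c'$ (in state $1$) in the directions other than $i$. Therefore
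\begin{equation}\label{eq:switch}
\partial(\text{state }0)-\partial(\text{state }1)=\partial c-\partial c'.
\end{equation}

There is enough room to place all the parts. The proof, by the Local Lemma, is in Appendix~\ref{app}.

\begin{claim}\label{cl:place}
If $\gamma$ is small enough, the following hold.
\begin{enumerate}
\item[(i)] The $m_0$ pairs of the list have switches whose sets of private points are disjoint subsets of $X$.
\item[(ii)] Consider any family of requests for a wire from a line $(u,i)$ to a line $(u',j)$, where $i\ne j$ and $u,u'\in X\cup L_1$. If every line occurs in at most two requests, then they can all be met by wires whose sets of private points are disjoint subsets of $W$.
\end{enumerate}
\end{claim}

\subsection{The Construction}

Fix integers $m$ and $b$ with $m_0+n\le m\le\gamma n^d/10$ and $0\le b<d$, and put $\varepsilon=2^{-m}$. Place the switches by Claim~\ref{cl:place}(i), and let the $t$-th switch be in a state $\xi_t$, to be chosen at the end.

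A \emph{new} point is a point of $X$ that has not been used before. To \emph{connect} $(u,i)$ to $(u',j)$ we request a wire if $i\ne j$. If $i=j$, we take a new point $v$ and two distinct colours $i',i''\ne i$. We make $(v,i')$ the entry of $v$, and request wires from $(u,i)$ to $(v,i')$ and from $(v,i'')$ to $(u',j)$.

\medskip\noindent{\bf Step 1: doubling.}
Take new points $z_0,\dots,z_m$, with entries in direction $0$. The source is a drain of $(z_0,0)$. For each $t<m$ we build two routes to $(z_{t+1},0)$. The first simply connects $(z_t,2)$ to it. The second starts at $(z_t,1)$ and visits a list, possibly empty, of lines called the \emph{taps of level $t$}. To visit a tap $(v,i)$, pick two distinct colours $j,j'\ne i$. Connect the current end of the route to $(v,j)$, make this the entry of $v$, and continue from $(v,j')$. After the last tap, connect the end of the route to $(z_{t+1},0)$. Each tap is thus an exit that has no exit cell yet.

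\medskip\noindent{\bf Step 2: the taps.}
The taps and their uses are as follows.
\begin{itemize}
\item \emph{Level $0$.} For each $u\in L_1$ there is a tap at a new point, connected to $(u,0)$, which is the entry of $u$. We also take $b$ new \emph{tied} points. For each tied point $v$ there are two taps at new points, connected to its entry $(v,0)$ and to $(v,1)$.
\item \emph{Levels $1\le t\le m_0$.} The taps are the feed lines of the $t$-th switch. Their exit cells are the cells of state $\xi_t$. Each side line is the entry of its point.
\item \emph{Level $m-1$.} There are $d$ taps at new points, connected to $(z_m,1),\dots,(z_m,d)$.
\end{itemize}
The other levels have no taps. So far we have used $m+O(m_0+|L_1|)=m+o(n^d)$ points of $X$. This is possible, since $|X|\ge\gamma n^d/5$ by Claim~\ref{cl:random}. Now place all the requested wires by Claim~\ref{cl:place}(ii).

\medskip\noindent{\bf Step 3: the remaining points.}
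Call the outer points that are still unused \emph{idle}, and give them entries in direction $0$. Each lies in $L_{t+1}\cup M_t$ for one $t\in\{1,\dots,T\}$, where $L_{T+1}=\emptyset$.

For each $t$, consider the following bipartite graph between the points $u\in L_{t+1}\cup M_t$ and the lines $(v,i)$ with $v\in L_t$ and $i\in\{1,2\}$. Join them if some cell has $0$-th corner $u$, $i$-th corner $v$, and all other corners in $U$. By (B), every point has degree $(2+o(1))p^dn$, and every line has degree at most $(\frac32+o(1))p^dn$. By Hall's theorem there is a matching that covers all the points.

List the idle points in order of increasing $t$, and declare the last $a$ of them \emph{dropped}. Here $a\ge0$ is any integer not exceeding the number of idle points. If an idle point that is not dropped is matched to $(v,i)$, then the cell joining them becomes the exit cell of $(v,i)$. Note that $v$ is then in $L_1$ or earlier in the list, so it is not dropped.

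\medskip\noindent{\bf Step 4: drains.}
Every exit that still has no exit cell gets a drain. The choice of drains is specified below.

\medskip
This defines a scheme. Indeed, draw an arrow from each outer point to the other outer corners of its exit cells. The arrows run forward along the routes, from taps towards their targets, from $L_t$ to $L_{t+1}\cup M_t$, or into points all of whose exits have drains. There is no directed cycle, so a suitable order exists. The values of $\lambda$ and $w$ depend neither on $\xi$ nor on the choice of drains.

\begin{claim}\label{cl:weights}
We have $x_\varepsilon\ge0$ and $w(z_m)=1$. The source and all outer points other than $z_m$ have positive weight, and exactly $da+b$ exit cells have weight $0$.
\end{claim}

\begin{proof}
The private points of different parts are distinct. So $\lambda$ vanishes on all exits, except those of $z_m$ and the lines $(v,1)$ of the tied points. By~\eqref{eq:weights}, any other point $u$ passes the weight $w(u)$ to each of its exit cells. Two routes lead from $z_t$ to the entry of $z_{t+1}$, so $w(z_t)=2^t\varepsilon$ for all $t$. The intermediate points of these two routes, and the points other than $z_m$ that are fed by the taps of level $t$, have $w=2^t\varepsilon\le\frac12$. In particular $w=\varepsilon$ on $L_1$ and on the idle points that are not dropped.

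At $z_m$ we have $w=1$, and $\lambda=\frac12$ on each exit, so its exit cells have weight $\frac12$. A tied point $v$ has $\lambda(v,1)=w(v)=\varepsilon$, so exactly one of its exit cells has weight $0$. A dropped point has $w=0$, so all $d$ of its exit cells have weight $0$.
\end{proof}

\begin{claim}\label{cl:drains}
The drains can be chosen so that, for every $\xi$, the cycle $\one-\partial x_\varepsilon$ has a nonnegative ground filling.
\end{claim}

\begin{proof}
Call an exit cell \emph{heavy} if its weight is at least $n^{-d-1}$. The heavy cells belong to $z_m$ or to levels $t\ge m-(d+1)\log_2n>m_0$. Each such level has $O(1)$ cells, so there are $O(\log n)$ heavy cells, each of weight at most $\frac12$. Wire cells have no ground lines, so the heavy cells that meet the ground are drains.

Choose these drains one by one so that no two share a ground line. This is possible, because an exit has at least $p^dn/2$ drains, and a ground line that is already taken excludes at most one of them. Choose the other drains arbitrarily.

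The source and the exit cells that are not heavy have total weight at most $(d+1)/n$. So $\one-\partial x_\varepsilon$ lies in $[\frac13,1]$ on all ground lines, and is at least $1-(d+1)/n$ on all but $O(\log n)$ of them. Corollary~\ref{cor:positive} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:spectrum}]
Let $Z$ be the cycle $\one-\partial x_\varepsilon$ for $\xi=0$. The cells of the $t$-th switch have weight $2^t\varepsilon$. So by~\eqref{eq:switch}, for general $\xi$,
\[
\one-\partial x_\varepsilon=Z+\varepsilon\sum_{t=1}^{m_0}\xi_t2^t\beta_t.
\]
By Lemma~\ref{lem:generic} we can choose $\xi$ so that this cycle is generic. By Claims~\ref{cl:weights} and~\ref{cl:drains}, Lemma~\ref{lem:glue} applies with $u^*=z_m$. It gives a vertex of deficit $da+b$, in which the source has weight $2^{-m}$.

For Theorem~\ref{thm:main}, take $a=b=0$ and $m=\lfloor\gamma n^d/10\rfloor$.

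For Theorem~\ref{thm:spectrum}, take $m=m_0+n$. Then all but $O(m+pn^d)=O(n^d/\log n)$ of the $n^d$ points are idle. So $da+b$ can be any integer from $0$ to $dn^d-O(n^d/\log n)$. Since $r(n,d)\le(d+1)n^d$, this gives all the stated support sizes.
\end{proof}

\section{On the Denominators of Vertices}

The \emph{denominator} of a vertex $x$ is the least positive integer $q$ for which $qx$ is integral. A \emph{semi-magic array} is a nonnegative integral array whose line sums are all equal. A nonzero semi-magic array is \emph{irreducible} if it is not the sum of two nonzero ones. For $d=1$, Birkhoff's theorem says that all denominators and all line sums of irreducible arrays equal $1$.

\begin{corollary}
For fixed $d\ge2$, the largest denominator of a vertex of $\Om$ is $2^{\Theta(n^d)}$. So is the largest line sum of an irreducible semi-magic array of order $n$ with $d+1$ indices.
\end{corollary}

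\begin{proof}
The vertex of Theorem~\ref{thm:main} has denominator at least $2^{c_dn^d}$. If a vertex $x$ has denominator $q$, then $qx$ is irreducible with line sum $q$, because every semi-magic array supported in $\supp x$ is a multiple of $x$. This gives both lower bounds.

The upper bounds are standard. The nonzero entries of a vertex solve a nonsingular $0/1$ system with at most $r=r(n,d)$ columns and at most $d+1$ ones in a column. By Cramer's rule and Hadamard's inequality, the denominator is at most $(d+1)^{r/2}$. By Carath\'eodory's theorem, a semi-magic array is a nonnegative combination of at most $n^{d+1}$ arrays $qx$ as above. If it is irreducible and is not one of them, then all the coefficients are less than $1$. So its line sum is at most $n^{d+1}(d+1)^{r/2}$.
\end{proof}

\section{Concluding remarks}

The rank bound on the support of a vertex of $\Om$ is exact for every $d\ge2$ and all large $n$. The threshold $n_d$ given by the proof is very large, and we do not know the least order at which a non-degenerate vertex appears. In particular, does one exist for every fixed $n\ge3$ once $d$ is large?

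Theorem~\ref{thm:spectrum} leaves open the support sizes within $O(n^d/\log n)$ of the minimum. It is natural to ask whether only a bounded number of them, depending on $d$, are missing.

One may also prescribe the sums over higher-dimensional subarrays instead of lines, as suggested in~\cite{LL}, or consider fractional Steiner systems. The constraint matrix is then in general not a boundary operator, so Lemma~\ref{lem:fill} would need a replacement.

\appendix
\section{Placing the Switches and the Wires}\label{app}

A \emph{gadget} is a list of at most $h$ random points, each an affine function of the same $d$ independent uniform parameters in $\Z_n$, with the following properties.
\begin{itemize}
\item[(G1)] In each point, the coefficient of every parameter is a root or $0$, and some coefficient is nonzero.
\item[(G2)] Any two points of the list have different linear parts, or differ by a nonzero constant.
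\end{itemize}
The \emph{load} of a family of gadgets is the maximum, over $u\in\Lambda$, of the expected number of gadgets that contain $u$.

\begin{claim}\label{cl:pack}
Let $Y\in\{X,W\}$. If a family of gadgets has load at most $\pi(Y)^h/(2^{d+4}h)$, then the parameters can be chosen so that all points of all the gadgets are distinct and lie in $Y$.
\end{claim}

\begin{proof}
Expose the parameters of one gadget in order, and test each point when the last parameter on which it depends is exposed. By (G1) and Claim~\ref{cl:random}, a step that tests $j$ points finds them all in $Y$ with probability at least $\pi(Y)^j/2$. By (G2), two given points coincide with probability at most $2/n$. So with probability at least $2^{-d-1}\pi(Y)^h$ the points are distinct and lie in $Y$.

Sample the gadgets independently, each conditioned on this event. The load is now at most $1/(8h)$. For every two gadgets, consider the event that they intersect. The events that involve a given gadget have total probability at most $1/8$. Each event is mutually independent of those that involve neither of its two gadgets. So the Local Lemma applies.
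\end{proof}

We bound loads with the following observation. Consider random points $u+\sum_sk_s\alpha_s$, with independent uniform $k_s$ and a common sequence $(\alpha_s)$, where the \emph{anchor} $u$ runs over a multiset. Suppose that some $\alpha_s$ is a root, and that every row parallel to it contains at most $\delta n$ anchors. Then the expected number of these points that equal a given point is at most $\delta$. Indeed, once the other parameters are fixed, only the anchors on one row can contribute, each with probability $1/n$. Only $O(1)$ sequences $(\alpha_s)$ occur below.

\begin{proof}[Proof of Claim~\ref{cl:place}(i)]
Choose the parameters $k_s$, $s\ne i$, of a switch uniformly. Its private points are
\[
c^j+\sum_{s\in J}k_s(e_s-e_j)\qquad\text{and, for }j\ne i,\qquad (c')^j+\sum_{s\in J}k_s(e_s-e_j),
\]
where $J\ne\emptyset$ and $i,j\notin J$. There are at most $(d+1)2^d\le h$ of them, and (G1) holds. The linear part determines $J$ and $j$. For $j\ne i$, the points $c^j$ and $(c')^j$ differ in coordinate $i$. So (G2) holds.

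If the anchor $c^j$ lies on a given row parallel to $e_s-e_j$, then $c$ lies on the plane of this row, and the same is true of $c'$. A plane carries $O(pn\log n)$ cells of $B$, and each occurs in $O(\rho)$ switches. So the load is $O(p\log^2n)=o(1)$, and Claim~\ref{cl:pack} applies with $Y=X$. Finally, every $k_s$ is nonzero, since $c^i+k_s(e_s-e_i)\in X$ while $c^i\in U$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:place}(ii)]
For a given request, rename the colours so that $j=0$ and $i=1$. Write $\bar e_s=e_s-e_0$, so that $\bar e_0=0$. Choose $k_1,\dots,k_d$ uniformly and put $k'_s=u'_s-u_s-k_s$. For $1\le t\le d$ define
\[
g_t=v_{t-1}+k_te_t,\quad v_t=v_{t-1}+k_t\bar e_t,\qquad
g_{d+t}=v_{d+t-1}+k'_te_t,\quad v_{d+t}=v_{d+t-1}+k'_t\bar e_t,
\]
starting from $v_0=u$. Then $v_{2d}=u'$, and by~\eqref{eq:corner} the cells lie on the required lines. The private points are
\[
P(t,a)=u+\sum_{s<t}k_s\bar e_s+k_t(\bar e_t-\bar e_a),\qquad
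Q(t,a)=u'-\sum_{s>t}k'_s\bar e_s-k'_t\bar e_a,
\]
for $1\le t\le d$ and colours $a\ne t$, with the exception of $Q(d,0)=u'$. There are $2d^2-1\le h$ of them, and (G1) holds.

Their linear parts are distinct. In $P(t,a)$ the last nonzero coefficient is that of $k_t$, and it determines $a$. In $Q(t,a)$, the index $t$ is the largest $s$ for which the coefficient of $k_s$ differs from $\bar e_s$, and this coefficient is $\bar e_a$. Finally, the coefficient of $k_1$ has entry $1$ in coordinate $1$ for every $P(t,a)$, and entry $0$ there for every $Q(t,a)$. So (G2) holds.

To bound the load, use the anchor $u$ for $P(t,a)$. For $Q(t,a)$ use the anchor $u'$ and the parameters $k'_s$, which are also independent and uniform. By Claim~\ref{cl:random} a row has at most $\gamma n$ points of $X\cup L_1$, and each is an end of at most $2(d+1)$ requests. So the load is at most $C\gamma$, where $C$ depends on $d$ but not on $\gamma$. Choose $\gamma$ with $C\gamma\le4^{-h}/(2^{d+4}h)$. As $\pi(W)\ge1/4$, Claim~\ref{cl:pack} applies with $Y=W$. Every cell of the resulting wires has two distinct private points among its corners, and so lies outside $\Lambda$.
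\end{proof}

\end{document}
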